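\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\spt}{\operatorname{spt}}
\allowdisplaybreaks

\begin{document}

\title{Higher order spt-functions by telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garvan used Bailey chains to write the difference between symmetrized
crank and rank moments as a multiple series with nonnegative
coefficients. We prove his identity for all orders at once by removing
the largest part of a partition and summing one telescoping series. The
only result quoted is the product formula for the crank generating
function. The inequality between crank and rank moments and the
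interpretation by weighted partitions each follow in a few lines.
A second telescoping sum gives Garvan's general theorem on Bailey pairs.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\spt(n)$ count the appearances of the smallest part in all the
partitions of $n$. This function is due to Andrews \cite{An08}, who
connected it with Dyson's rank, the largest part minus the number of
parts. Write $N(m,n)$ and $M(m,n)$ for the number of partitions of $n$
with rank $m$ and with crank $m$. As usual, the crank values at $n=1$ are
replaced by $M(\pm1,1)=1$, $M(0,1)=-1$, and $M(m,1)=0$ otherwise.
In terms of the moments
$$
M_{2k}(n)=\sum_m m^{2k}M(m,n),\qquad N_{2k}(n)=\sum_m m^{2k}N(m,n),
$$
Andrews' result is equivalent to $2\spt(n)=M_2(n)-N_2(n)$.

Garvan \cite{Ga11} extended this to the symmetrized moments
$$
\mu_{2k}(n)=\sum_m\binom{m+k-1}{2k}M(m,n),\qquad
\eta_{2k}(n)=\sum_m\binom{m+k-1}{2k}N(m,n),
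$$
the second of which comes from \cite{An07}. His main identity
\cite[(1.3)]{Ga11} states that for every $k\ge1$
\begin{align}
&\sum_{n=1}^\infty\left(\mu_{2k}(n)-\eta_{2k}(n)\right)q^n
\label{eq:main}\\
&\qquad=\sum_{n_k\ge\cdots\ge n_1\ge1}
\frac{q^{n_1+\cdots+n_k}}
{(1-q^{n_1})^2\cdots(1-q^{n_k})^2\,(q^{n_1+1})_\infty}.\nonumber
\end{align}
Here $(a)_n=\prod_{j=0}^{n-1}(1-aq^j)$ for $0\le n\le\infty$. From
\eqref{eq:main} he obtained the inequality
\begin{equation}
M_{2k}(n)>N_{2k}(n)\qquad(k\ge1,\ n\ge1),
\label{eq:ineq}
\end{equation}
and he showed that $\mu_{2k}(n)-\eta_{2k}(n)$ is a weighted count
$\spt_k(n)$ of the partitions of $n$.

The proof of \eqref{eq:main} in \cite{Ga11} starts from Lambert series
for the rank and crank generating functions and differentiates them $2k$
times. It then uses two Bailey pairs and an induction on $k$, each step of
which takes a double limit in Bailey's Lemma. The analogs of
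\eqref{eq:main} found by Jennings-Shaffer \cite{JS} and by Eyyunni, Maji
and Sood \cite{EMS} are proved along the same lines. For $k=1$ there are
other proofs, by Ji \cite{Ji} and by Dixit and Maji \cite{DM}. The
inequality \eqref{eq:ineq} also follows from the work of Andrews, Chan and
Kim \cite{ACK} on positive moments, and from the injections of Chen, Ji and
Zang \cite{CJZ}.

The work closest to ours is that of Andrews, Garvan and Liang \cite{AGL}
on the spt-crank. Let
$$
R(z,q)=1+\sum_{n\ge1}\sum_m N(m,n)z^mq^n,\qquad
C(z,q)=1+\sum_{n\ge1}\sum_m M(m,n)z^mq^n.
$$
They showed \cite[Corollary 2.5]{AGL} that
\begin{equation}
C(z,q)-R(z,q)=(z+z^{-1}-2)\sum_{n=1}^\infty
\frac{q^n(q^{n+1})_\infty}{(zq^n)_\infty(z^{-1}q^n)_\infty}.
\label{eq:AGL}
\end{equation}
Their proof also rests on Bailey's Lemma and the two Lambert series, so
to quote \eqref{eq:AGL} would only move the difficulty elsewhere.

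Our proof has two steps. First, \eqref{eq:main} is the coefficient of
$(z+z^{-1}-2)^k$ in \eqref{eq:AGL}. Second, \eqref{eq:AGL} follows
directly from the definition of the rank once $z$ and $z^{-1}$ are replaced
by independent variables. We use no Bailey pair, Lambert series,
hypergeometric transformation, or induction on $k$. The one result we
assume is the formula of Andrews and Garvan \cite[Theorem 1]{AG},
\begin{equation}
C(z,q)=\frac{(q)_\infty}{(zq)_\infty(z^{-1}q)_\infty},
\label{eq:crank}
\end{equation}
on which the proofs in \cite{Ga11} and \cite{AGL} also depend.

Sections \ref{sec:sym} and \ref{sec:diff} carry out these two steps and
together prove \eqref{eq:main}. We deduce \eqref{eq:ineq} in Section
\ref{sec:ineq} and the weighted count in Section \ref{sec:sptk}.
Garvan derived \eqref{eq:main} from a theorem about arbitrary Bailey
pairs. We do not need that theorem, but Section \ref{sec:bailey} gives it a
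short proof as well. Section \ref{sec:remarks} relates our argument to
classical $q$-series. Unless otherwise stated, all series are formal.

\section{Symmetrized moments as coefficients}\label{sec:sym}

In this section we expand $C(z,q)$ and $R(z,q)$ in a new variable. Put
$$
t=z+z^{-1}-2,\qquad x_n=\frac{q^n}{(1-q^n)^2},\qquad
B_f(t)=\sum_{k=0}^f\binom{f+k}{2k}t^k\quad(f\ge0).
$$
Then $(1-zy)(1-z^{-1}y)=(1-y)^2-ty$. In particular,
\begin{equation}
(1-zq^n)(1-z^{-1}q^n)=(1-q^n)^2(1-tx_n),
\label{eq:factor}
\end{equation}
and by the binomial series
\begin{equation}
\sum_{f=0}^\infty B_f(t)y^f=\sum_{k=0}^\infty\frac{t^ky^k}{(1-y)^{2k+1}}
=\frac{1-y}{(1-y)^2-ty}=\frac{1-y}{(1-zy)(1-z^{-1}y)}.
\label{eq:B}
\end{equation}

\begin{lemma}\label{lem:coeff}
The coefficients of $q^n$ in $C(z,q)$ and $R(z,q)$ are polynomials in
$t$. For $k,n\ge1$, the coefficients of $t^kq^n$ are $\mu_{2k}(n)$ and
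$\eta_{2k}(n)$ respectively.
\end{lemma}

\begin{proof}
Multiplying the right side of \eqref{eq:B} by $1+y$ gives
$(1-zy)^{-1}+(1-z^{-1}y)^{-1}-1$. Hence for $m\ge1$
$$
z^m+z^{-m}=B_{m-1}(t)+B_m(t)
=\sum_{k\ge0}\left(\binom{m+k-1}{2k}+\binom{-m+k-1}{2k}\right)t^k,
$$
since $\binom{m+k}{2k}=\binom{-m+k-1}{2k}$. Now $M(m,n)=M(-m,n)$ by
\eqref{eq:crank}, and $N(m,n)=N(-m,n)$ by conjugation. Multiply the
last display by $M(m,n)$ or $N(m,n)$ and sum over $m\ge1$. The term $m=0$
contributes nothing to the coefficient of $t^k$, and nothing to the
symmetrized moment because $\binom{k-1}{2k}=0$.
\end{proof}

For instance, \eqref{eq:crank} and \eqref{eq:factor} give
$C(z,q)=(q)_\infty^{-1}\prod_{j\ge1}(1-tx_j)^{-1}$, so the lemma yields
the companion identity \cite[(1.4)]{Ga11},
$$
\sum_{n=1}^\infty\mu_{2k}(n)q^n
=\frac1{(q)_\infty}\sum_{n_k\ge\cdots\ge n_1\ge1}x_{n_1}\cdots x_{n_k}.
$$

\section{Rank moments, crank moments and a difference equation}
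\label{sec:diff}

For a partition $\pi$ let $|\pi|$ be the sum of the parts, $l(\pi)$ the
largest part and $\#(\pi)$ the number of parts. All three are $0$ for the
empty partition.

\begin{theorem}\label{thm:ab}
In $\mathbb Z[[a,b,q]]$ we have
\begin{equation}
\sum_\pi a^{l(\pi)}b^{\#(\pi)}q^{|\pi|}
=(1-a)(1-b)\sum_{n=0}^\infty
\frac{q^n(q^{n+1})_\infty}{(aq^n)_\infty(bq^n)_\infty}.
\label{eq:ab}
\end{equation}
\end{theorem}

\begin{proof}
We show that each side satisfies
\begin{equation}
F(a)-\frac{b}{1-aq}\,F(aq)=1-b.
\label{eq:qdiff}
\end{equation}
This is enough, because the difference of two solutions is divisible by
every power of $b$.

Let $F(a)$ be the left side of \eqref{eq:ab}. Adjoining to $\pi$ a new
largest part $l(\pi)+j$, where $j\ge0$, multiplies its term by
$bq^{l(\pi)}(aq)^j$. Every nonempty partition arises exactly once in this
way, and the only other outcome is the term $b$, from the empty partition
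with $j=0$. Thus $bF(aq)/(1-aq)=F(a)-1+b$, which is \eqref{eq:qdiff}.

Now let $F(a)$ be the right side, and put
$$
u_n=\frac{(q^{n+1})_\infty}{(aq^n)_\infty(bq^n)_\infty},\qquad
v_n=(1-q^n)u_n.
$$
Then $v_{n+1}=(1-aq^n)(1-bq^n)u_n$, and replacing $a$ by $aq$ multiplies
$u_n$ by $1-aq^n$. Therefore
\begin{align*}
F(a)-\frac{b}{1-aq}\,F(aq)
&=(1-b)\sum_{n=0}^\infty q^n(1-a-b+abq^n)\,u_n\\
&=(1-b)\sum_{n=0}^\infty(v_{n+1}-v_n)=1-b,
\end{align*}
since $v_0=0$ and $v_n\to1$.
\end{proof}

\begin{cor}[Garvan]\label{cor:main}
The identity \eqref{eq:main} holds for every $k\ge1$.
\end{cor}

\begin{proof}
The term $n=0$ on the right of \eqref{eq:ab} is
$(q)_\infty/((aq)_\infty(bq)_\infty)$. In this term, and in all the others,
the coefficient of each power of $q$ is a polynomial in $a$ and $b$. So we
may put $a=z$ and $b=z^{-1}$. The left side becomes $R(z,q)$, the term
$n=0$ becomes $C(z,q)$, and $(1-a)(1-b)$ becomes $-t$. This proves
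\eqref{eq:AGL}, which by \eqref{eq:factor} can be written
\begin{equation}
C(z,q)-R(z,q)=\sum_{n=1}^\infty\frac{tx_n}{(q^{n+1})_\infty}
\prod_{j\ge n}\frac1{1-tx_j}.
\label{eq:key}
\end{equation}
The coefficient of $t^k$ on the right is
$$
\sum_{n_k\ge\cdots\ge n_1\ge1}
\frac{x_{n_1}\cdots x_{n_k}}{(q^{n_1+1})_\infty},
$$
and on the left it is $\sum_{n\ge1}(\mu_{2k}(n)-\eta_{2k}(n))q^n$ by Lemma
\ref{lem:coeff}.
\end{proof}

\section{The moment inequality}\label{sec:ineq}

To pass to ordinary moments we put $z=e^w$. This replaces the analog of the
Stirling numbers used in \cite[Section 4]{Ga11}.

\begin{cor}[Garvan]
For all $k,n\ge1$ we have $M_{2k}(n)-N_{2k}(n)\ge2\spt(n)>0$.
\end{cor}

\begin{proof}
The right side of \eqref{eq:key} has nonnegative coefficients as a series
in $t$ and $q$. The coefficient of $t$ in it is
$\sum_{n\ge1}x_n/(q^{n+1})_\infty$. This is the generating function of
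$\spt$, because $x_n=\sum_{f\ge1}fq^{fn}$. Hence
$$
\sum_m\left(M(m,n)-N(m,n)\right)z^m=\spt(n)\,t+P_n(t),
$$
where $P_n$ is a polynomial with nonnegative coefficients. When $z=e^w$ we
have $t=2\sum_{i\ge1}w^{2i}/(2i)!$, so $P_n(t)$ has nonnegative
coefficients in $w$. Compare the coefficients of $w^{2k}/(2k)!$.
\end{proof}

\section{Weighted partitions}\label{sec:sptk}

In this section we read \eqref{eq:key} as a sum over partitions. We recall
the weight from \cite[Definition 5.2]{Ga11}.

\begin{definition}
Suppose $\pi$ has $d\ge1$ different part sizes, whose frequencies are
$f_1,\dots,f_d$ in increasing order of size. For $k\ge1$ let
$$
\omega_k(\pi)=\sum_{m_1+\cdots+m_r=k}\binom{f_1+m_1-1}{2m_1-1}
\sum_{2\le j_2<\cdots<j_r\le d}\ \prod_{i=2}^r\binom{f_{j_i}+m_i}{2m_i},
$$
where the outer sum runs over the compositions of $k$. Let $\spt_k(n)$ be
the sum of $\omega_k(\pi)$ over the partitions $\pi$ of $n$.
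\end{definition}

\begin{theorem}[Garvan]
For all $k,n\ge1$ we have $\spt_k(n)=\mu_{2k}(n)-\eta_{2k}(n)$.
\end{theorem}

\begin{proof}
For $f\ge1$ put
$A_f(t)=B_f(t)-B_{f-1}(t)=\sum_{m\ge1}\binom{f+m-1}{2m-1}t^m$.
Each $B_f$ has constant term $1$, so the definition says that
$\omega_k(\pi)$ is the coefficient of $t^k$ in
$A_{f_1}B_{f_2}\cdots B_{f_d}$. By \eqref{eq:B},
$$
\sum_{f\ge0}B_fq^{fj}=\frac1{(1-q^j)(1-tx_j)},\qquad
\sum_{f\ge1}A_fq^{fn}=\frac1{1-tx_n}-1=\frac{tx_n}{1-tx_n}.
$$
Since $B_0=1$, the right side of \eqref{eq:key} equals
$$
\sum_{n=1}^\infty\Bigl(\sum_{f\ge1}A_fq^{fn}\Bigr)
\prod_{j>n}\Bigl(\sum_{f\ge0}B_fq^{fj}\Bigr)
=\sum_{\pi\ne\emptyset}A_{f_1}B_{f_2}\cdots B_{f_d}\,q^{|\pi|},
$$
with $n$ as the smallest part of $\pi$. Take the coefficient of $t^k$ and
apply Lemma \ref{lem:coeff}.
\end{proof}

\begin{example}[$n=4$]
The partitions of $4$ have cranks $0,\pm2,\pm4$ and ranks $0,\pm1,\pm3$, and
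$$
(z^4+z^2+z^{-2}+z^{-4})-(z^3+z+z^{-1}+z^{-3})=10t+15t^2+7t^3+t^4.
$$
The same polynomial is the sum of the five weights:
$$
\begin{array}{ll}
4 & A_1=t\\
3+1 & A_1B_1=t+t^2\\
2+2 & A_2=2t+t^2\\
2+1+1 & A_2B_1=2t+3t^2+t^3\\
1+1+1+1\quad & A_4=4t+10t^2+6t^3+t^4.
\end{array}
$$
Thus $\spt_k(4)=10,15,7,1$ for $k=1,2,3,4$.
\end{example}

\section{Bailey pairs}\label{sec:bailey}

We now prove \cite[Theorem 3.3]{Ga11} without Bailey's Lemma. The
telescoping sum \eqref{eq:eigen} below is due to Kh.~and T.~Hessami
Pilehrood \cite[Lemma 2.1]{HP}, who iterated it to evaluate multiple
$q$-harmonic sums. We apply their iteration to an arbitrary Bailey pair.
The finite form \eqref{eq:finite} was obtained from Bailey's Lemma in
\cite[Proposition 5.1]{EMS}.

\begin{theorem}[Garvan]
Suppose that $\alpha_0=1$ and
$\beta_n=\sum_{r=0}^n\alpha_r/((q)_{n-r}(q)_{n+r})$ for all $n\ge0$. Then
for $k\ge1$
$$
\sum_{n_k\ge\cdots\ge n_1\ge1}(q)_{n_1}^2\beta_{n_1}x_{n_1}\cdots x_{n_k}
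=\sum_{n_k\ge\cdots\ge n_1\ge1}x_{n_1}\cdots x_{n_k}
+\sum_{r=1}^\infty x_r^k\alpha_r
$$
whenever the last series converges, either formally or at a given
$0<|q|<1$. The multiple sums are the limits of their partial sums over
$n_k\le N$.
\end{theorem}

\begin{proof}
For $r\ge1$ let $K_r(n)=(q)_n^2/((q)_{n-r}(q)_{n+r})$ if $n\ge r$, and
$K_r(n)=0$ if $0\le n<r$. If $z=q^r$ then $t=1/x_r$, so for $n\ge r$
equation \eqref{eq:factor} gives
$$
\frac{K_r(n-1)}{K_r(n)}=\frac{(1-q^{n-r})(1-q^{n+r})}{(1-q^n)^2}
=1-\frac{x_n}{x_r}.
$$
Hence $x_nK_r(n)=x_r(K_r(n)-K_r(n-1))$ for all $n\ge1$, and
\begin{equation}
\sum_{n=1}^Nx_nK_r(n)=x_rK_r(N).
\label{eq:eigen}
\end{equation}
By hypothesis $(q)_n^2\beta_n=1+\sum_{r\ge1}\alpha_rK_r(n)$. Using
\eqref{eq:eigen} to sum over $n_1,\dots,n_k$ in turn, we get
\begin{equation}
\sum_{N\ge n_k\ge\cdots\ge n_1\ge1}
\left((q)_{n_1}^2\beta_{n_1}-1\right)x_{n_1}\cdots x_{n_k}
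=\sum_{r=1}^NK_r(N)\,x_r^k\alpha_r.
\label{eq:finite}
\end{equation}
Finally,
$$
K_r(N)=\prod_{i=1}^r\frac{1-q^{N-r+i}}{1-q^{N+i}}=1+O(q^{N-r})
$$
uniformly for $1\le r\le N$, and $x_r^k\alpha_r\to0$. So
$\sum_{r\le N}(K_r(N)-1)x_r^k\alpha_r\to0$, and the theorem follows on
letting $N\to\infty$ in \eqref{eq:finite}.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem \ref{thm:ab} is classical as a $q$-series identity. Its left side
is $(1-b)\sum_{n\ge0}b^n/(aq)_n$, a case of the function that Fine
\cite{Fi} studied by means of difference equations like \eqref{eq:qdiff}.
In that form the theorem is Heine's transformation \cite[(1.4.1)]{GR}
applied to ${}_2\phi_1(a,b;0;q,q)$. The simplification lies in seeing that
this one case, which telescopes, contains all of \eqref{eq:main}. The second
variable matters because the substitution $a\mapsto aq$ in
\eqref{eq:qdiff} does not preserve the condition $ab=1$.

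The formula for $z^m+z^{-m}$ in Lemma \ref{lem:coeff} is the classical
expansion of the Chebyshev polynomials. Andrews and Rose \cite{AR} and
Bachmann \cite{Ba} used the same kind of change of variable to study
MacMahon's generalized divisor sums, whose generating function is
$\prod_{j\ge1}(1+tx_j)$.

\end{document}
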